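# A short proof of the pointwise Abért–Weiss theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn proved a pointwise version of the Abért–Weiss theorem, a purely Borel version for actions of subexponential growth, and a uniform ergodic theorem for the Bernoulli shift. His proofs rest on three different measurable or Borel versions of the Lovász Local Lemma. We derive all three theorems, at full strength, from one inequality with a short inductive proof. We assume no form of the Local Lemma or of the Moser–Tardos theorem.

## 1. Introduction

Let $\Gamma$ be a countably infinite group with identity $1$. It acts on any power $K^\Gamma$ by $(\gamma x)(\beta)=x(\beta\gamma)$. Let $\Omega=[0,1]^\Gamma$, with product Lebesgue measure $\lambda$.

Given a Borel action of $\Gamma$ on a standard Borel space $X$ and a map $g\colon X\to K$, define the equivariant map $\pi_g\colon X\to K^\Gamma$ by $\pi_g(x)(\gamma)=g(\gamma x)$. For a nonempty finite $D\subset\Gamma$, let $\mathbb M_D\pi_g(x)$ be the average of the point masses at $\pi_g(\gamma x)$ over $\gamma\in D$.

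The action is *$(S,D)$-free* if, for every $x$, the map $\gamma\mapsto\gamma x$ is injective on $S$ and injective on $D$. It is *uniformly subexponential* if for every finite $E\subset\Gamma$ and $\theta>0$ we have $\sup_x|E^rx|\le(1+\theta)^r$ for all large $r$.

**Theorem 1** (Bernshteyn [B20, Theorems 2.11, 2.14 and 2.6]). *Let $(K,d)$ be a compact metric space, $f\colon\Omega\to K$ a Borel map, $U$ a weak-∗ open neighborhood of $(\pi_f)_*\lambda$, and $\varepsilon>0$. There are $C>0$ and a finite $S\subset\Gamma$ with the following properties.*

**(A)** *Let $D\subset\Gamma$ be finite with $|D|\ge C$, and let $\Gamma\curvearrowright X$ be an $(S,D)$-free Borel action. For every Borel probability measure $\mu$ on $X$ and every $\delta>0$, there is a Borel $g\colon X\to K$ with*
$$\mu\{x:\mathbb M_D\pi_g(x)\in U\}\ge1-\delta.$$

**(B)** *If the action in (A) is uniformly subexponential, there is a Borel $g\colon X\to K$ with $\mathbb M_D\pi_g(x)\in U$ for every $x\in X$.*

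**(C)** *Let $D_0,D_1,\dots\subset\Gamma$ be finite with $|D_n|\ge C\log(n+2)$. There is a Borel $g\colon\Omega\to K$ with $\int d(f,g)\,d\lambda\le\varepsilon$ such that $\mathbb M_{D_n}\pi_g(x)\in U$ for all $n$ and $\lambda$-almost all $x$.*

Part (A) strengthens the theorem of Abért and Weiss [AW] that every free probability-measure-preserving action weakly contains the shift.

### Previous proofs

The paper [B20] reduces Theorem 1 to a coloring problem and then quotes a different result for each part. Part (A) uses the approximate Local Lemma of [B19]. Part (B) uses the Borel Local Lemma of Csóka, Grabowski, Máthé, Pikhurko and Tyros [CGMPT]. Part (C) reopens the proof of the measurable General Local Lemma of [B19] and applies the Moser–Tardos theorem [MT].

The simplest later route to (B) that I know is the Borel Local Lemma of Bernshteyn and Yu [BY]. They extract Følner sequences of resamplings and encode them by witness digraphs for auxiliary constraint problems. This shows that a random table is "locally good" with high probability. A second Borel Local Lemma, proved by the method of conditional probabilities, then supplies a Borel table.

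For free actions, Bernshteyn [B23, Theorem 3.20] obtained a form of (A) with $\delta=0$, using distributed algorithms for the Local Lemma. That later strengthening is not reproved here.

### What is new

The contribution is the proof. We assign a weight to every sequence of resamplings, including sequences that resample constraints already satisfied. Resampling a violated constraint multiplies the weight by a large factor, and resampling a satisfied one divides it by that factor.

Lemma 3 bounds these weights by a direct induction. It replaces the construction, probability estimate and enumeration of witness trees or digraphs. Parts (A) and (C) follow quickly. For (B), the same lemma gives a linear inequality between resampling counts in concentric balls, and we finish by centering the balls at a point where the count is largest. There is no selection of Følner sets, auxiliary constraint problem, second Local Lemma, or Borel maximal independent set.

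Several ingredients are borrowed. Resampling from a table is due to Moser and Tardos [MT]. Removing a layer of disjoint constraints is the idea behind the stable set sequences of Kolipaka and Szegedy [KS]. Reusing randomness through a sparse Borel labeling, and comparing counts in concentric balls, appear in [CGMPT]; see also [B19, BY].

Beyond basic measure theory, we use two standard facts.

* **Bounded differences** [McD]. If $Y$ is a function of $N$ independent random variables, and changing one of them changes $Y$ by at most $L$, then $\mathbb P(|Y-\mathbb EY|\ge u)\le2\exp(-2u^2/(NL^2))$.
* **Borel labelings.** A Borel graph of bounded degree has a finite Borel proper coloring [KST, Proposition 4.6]. Hence, for a Borel action on $X$ and a finite $Q\subset\Gamma$, there is a Borel map from $X$ to a finite set that is injective on each $Qx$. To see this, color the graph joining distinct $y,z$ when $z\in QQ^{-1}y$. We call such a map a *$Q$-labeling*.

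## 2. Reduction to pattern frequencies

Fix $A=\{0,1\}^b$ with $b\ge1$, a nonempty finite $S\subset\Gamma$, and $\eta>0$. For $u\in[0,1]$, let $u_0,u_1,\dots\in A$ be its consecutive blocks of $b$ binary digits. Under Lebesgue measure they are independent and uniform.

A map $h\colon X\to A$ *passes the test* $(D,x)$ if, for every $\varphi\in A^S$,
$$
\left|\frac{|\{\gamma\in D:\ h(s\gamma x)=\varphi(s)\text{ for all }s\in S\}|}{|D|}-|A|^{-|S|}\right|<\eta. \tag{1}
$$
Otherwise it *fails* the test. The outcome depends only on the values of $h$ on $SDx$, the *domain* of the test.

**Proposition 2.** *There is $C=C(A,S,\eta)$ such that, under the hypotheses of the corresponding parts of Theorem 1, there is a Borel map $h$ into $A$ that*

**(A)** *passes $(D,x)$ for all $x$ outside a set of $\mu$-measure at most $\delta$;*

**(B)** *passes $(D,x)$ for all $x$;*

**(C)** *passes $(D_n,x)$ for all $n$ and almost all $x\in\Omega$, and satisfies $\lambda\{x:h(x)\ne x(1)_0\}\le\eta$.*

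*Proof of Theorem 1 from Proposition 2.* The map $f$ is a limit in measure of maps $f'$ that depend on finitely many binary digits of finitely many coordinates. (Approximate $f$ by a finite-valued map, and then approximate its level sets.) Since $\lambda$ is invariant, $\pi_{f'}\to\pi_f$ in measure, so the laws converge too. Fix such an $f'$ with $(\pi_{f'})_*\lambda\in U$ and $\int d(f,f')\,d\lambda\le\varepsilon/2$.

For large $b$ we can write $f'(x)=f_0\big((x(\gamma)_0)_{\gamma\in\Gamma}\big)$, where $f_0\colon A^\Gamma\to K$ depends on finitely many coordinates. The map $(\pi_{f_0})_*$ is continuous and sends the uniform product measure to $(\pi_{f'})_*\lambda\in U$. So there are $S$ and $\eta$ such that $(\pi_{f_0})_*\nu\in U$ whenever $\nu$ gives each pattern in $A^S$ a probability within $\eta$ of $|A|^{-|S|}$. Take $S$ large enough that $f_0$ depends only on the coordinates in $S$, and then $\eta$ small enough that $\eta|S|\operatorname{diam}K\le\varepsilon/2$.

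Take $h$ from Proposition 2 and put $g=f_0\circ\pi_h$. Then $\pi_g=\pi_{f_0}\circ\pi_h$, so
$$\mathbb M_D\pi_g(x)=(\pi_{f_0})_*\,\mathbb M_D\pi_h(x)\in U$$
whenever $h$ passes $(D,x)$. In case (C), outside a set of measure at most $\eta|S|$ we have $h(sx)=x(s)_0$ for all $s\in S$, and hence $g(x)=f'(x)$. Thus $\int d(f,g)\,d\lambda\le\varepsilon$. ∎

## 3. The inequality

In this section $V$ is any countable set, equipped with a countable family of *tests*. Each test $B$ has a nonempty finite domain in $V$, which we also write as $B$. It also has a *weight function* $w_B\colon A^V\to[0,\infty)$ depending only on the coordinates in $B$. Let $\overline w_B$ be its mean under the uniform product measure.

A *table* is a map $\omega\colon V\times\mathbb N\to A$. A random table is *uniform* if its entries are independent and uniform. For $t\colon V\to\mathbb N$, put $\omega_t(v)=\omega(v,t(v))$.

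A *word* is a finite sequence $(B_1,\dots,B_k)$ of tests, called its *letters*. Put $s_j=\mathbf 1_{B_1}+\dots+\mathbf 1_{B_j}$. The *height* of the word is $s_k$, and its *weight* is
$$\prod_{j=1}^k w_{B_j}(\omega_{s_{j-1}}).$$
Thus each letter reads the next unread table entry at each point of its domain. The empty word has height $0$ and weight $1$.

A word is *anchored* in a finite set $F\subset V$ if each letter meets $F$ or meets a later letter. Let $W_F(t)$ be the supremum of the weights of words of height $t$ anchored in $F$, or $0$ if there are none. Put
$$Z_F=\sum_tW_F(t),$$
where $t$ ranges over the finitely supported maps $V\to\mathbb N$.

**Lemma 3.** *Suppose that $a>0$ and*
$$\sum_{B\ni v}e^{a|B|}\,\overline w_B\le a\qquad\text{for every }v\in V. \tag{2}$$
*Then, for a uniform table, $\mathbb EZ_F\le e^{a|F|}$ for every finite $F\subset V$.*

*Proof.* Define $W_F^k$ and $Z_F^k$ in the same way, using only words of length at most $k$. By monotone convergence, it suffices to prove $\mathbb EZ_F^k\le e^{a|F|}$ for all $F$. We use induction on $k$, starting from $Z_F^0=1$.

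Take a word of length at most $k+1$ anchored in $F$, and let $J$ be the set of its letters that meet no later letter. These letters are pairwise disjoint, and each meets $F$. Moving them to the end changes neither the height nor the weight. Deleting them leaves a word of length at most $k$ anchored in $\bigcup J$. Therefore
$$
Z_F^{k+1}\le\sum_J\sum_s W^k_{\bigcup J}(s)\prod_{B\in J}w_B(\omega_s),
$$
where $J$ ranges over all finite sets of pairwise disjoint tests that each meet $F$, including $J=\varnothing$.

Fix $J$ and $s$. The factor $W^k_{\bigcup J}(s)$ depends only on entries $\omega(v,j)$ with $j<s(v)$. The other factors depend on disjoint sets of entries of the form $\omega(v,s(v))$. So all the factors are independent. The induction hypothesis and (2) give
$$
\mathbb EZ_F^{k+1}\le\sum_J\prod_{B\in J}e^{a|B|}\,\overline w_B
\le\exp\Big(\sum_{B\cap F\ne\varnothing}e^{a|B|}\,\overline w_B\Big)\le e^{a|F|}.\qquad∎
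$$

## 4. Resampling

We set up the three cases of Proposition 2 together. In (A) and (B) there is just one set, $D_0=D$. In (C), let $X$ be the set of points of $\Omega$ with trivial stabilizer, which is Borel, invariant and conull. In every case the action is $(S,D_n)$-free and $|D_n|\ge C\log(n+2)$. We consider the tests $(D_n,x)$, indexed by $n$ and $x\in X$.

### The weights

Put
$$c=\frac{\eta^2}{2|S|^3},\qquad a=\min\Big\{\frac{c}{2|S|},\ \log(1+\eta)\Big\}.$$
For $B=(D_n,x)$, define
$$
w_B(h)=\begin{cases}e^{c|D_n|}&\text{if $h$ fails $B$,}\\ e^{-c|D_n|}&\text{if $h$ passes $B$.}\end{cases}
$$
We check (2) for $C$ large in terms of $A,S,\eta$.

Choose $h$ uniformly at random on $SD_nx$, a set of at most $|S||D_n|$ points. By $S$-freeness, the count in the numerator of (1) has mean $|D_n||A|^{-|S|}$. By $D_n$-freeness, each point lies in $S\gamma x$ for at most $|S|$ elements $\gamma\in D_n$. So changing one value of $h$ changes the count by at most $|S|$. Bounded differences gives
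$$\mathbb P(h\text{ fails }B)\le2|A|^{|S|}e^{-4c|D_n|}\le e^{-2c|D_n|},$$
and hence $\overline w_B\le2e^{-c|D_n|}$. For each $n$, a point $v$ lies in at most $|S||D_n|$ of the tests $(D_n,x)$. Thus, for large $C$,
$$
\sum_{B\ni v}e^{a|B|}\,\overline w_B\le\sum_n2|S||D_n|e^{-c|D_n|/2}\le\sum_ne^{-c|D_n|/4}\le\sum_{n\ge0}(n+2)^{-cC/4}\le a.
$$
Fix such a $C$. Lemma 3 now applies to the tests on any orbit, and to any subfamily of them.

### The process

Let $E_n=(SD_n)^{-1}SD_n$, and note that $1\in E_n$. The tests $(D_n,x)$ and $(D_n,y)$ meet exactly when $y\in E_nx$. An $E_n$-labeling therefore splits the tests with index $n$ into finitely many Borel *classes*, each consisting of pairwise disjoint tests. Fix a sequence in which every class, for every $n$, occurs infinitely often.

Given a table $\omega\colon X\times\mathbb N\to A$, start with $t_0=0$. In round $i=0,1,\dots$, put $h_i=\omega_{t_i}$ and take the tests $B$ in the $i$th class that $h_i$ fails. Obtain $t_{i+1}$ from $t_i$ by adding $1$ on their domains. We call each such pair $(B,i)$ a *move*.

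Let $t_\infty=\lim_it_i$, and put $h(v)=\omega(v,t_\infty(v))$ wherever $t_\infty(v)<\infty$. All these maps are Borel if $\omega$ is. Two observations will be used.

**(R1)** *If $t_\infty$ is finite on $B$, then $h$ passes $B$, and so does $h_i$ for all large $i$.*

Indeed, $h_i=h$ on $B$ for large $i$. If $h$ failed $B$, there would be infinitely many moves at $B$.

**(R2)** *List a finite set of moves by increasing round, breaking ties arbitrarily, to form a word. Suppose the set contains $(B,i)$ and every move from an earlier round that meets $B$. Then the table entries read by this letter fail $B$.*

Indeed, moves in the same round are disjoint. So the height just before this letter equals $t_i$ on $B$, and the letter reads $h_i|_B$.

**Lemma 4.** *For every table and every $v\in X$, we have $1+t_\infty(v)\le Z_{\{v\}}$, where $Z_{\{v\}}$ is computed from the tests and the table on the orbit of $v$.*

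*Proof.* For each integer $j$ with $0\le j\le t_\infty(v)$, there is an $i$ with $t_i(v)=j$. Go backward through rounds $i-1,\dots,0$, selecting each move that contains $v$ or meets a move already selected. Each round contributes finitely many moves, since its moves are disjoint.

The selected moves form a word anchored in $\{v\}$ whose height at $v$ is $j$. By (R2), its weight is at least $1$. So each $j$ gives a different term of $Z_{\{v\}}$ that is at least $1$. ∎

## 5. Proof of Proposition 2

### Part (C)

Use the Borel table $\omega(x,j)=x(1)_j$. For $x\in X$, identify $\Gamma$ with the orbit of $x$ by $\gamma\mapsto\gamma x$. The tests become a family on $\Gamma$ that does not depend on $x$. The table becomes $(\gamma,j)\mapsto x(\gamma)_j$, which is uniform when $x$ has law $\lambda$. By Lemmas 4 and 3,
$$\int t_\infty\,d\lambda\le e^a-1\le\eta.$$
Hence $t_\infty$ is finite on the whole orbit of almost every $x$. By (R1), $h$ passes every test on such an orbit. Extend $h$ by a constant on the null set where it is undefined. Then
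$$\lambda\{x:h(x)\ne x(1)_0\}\le\lambda\{t_\infty\ge1\}\le\eta.\qquad∎$$

In the remaining two parts, write $E=E_0$, and call $(D,x)$ the *test at $x$*. Given a $Q$-labeling $\ell\colon X\to L$ and $\tau\in A^{L\times\mathbb N}$, define the Borel table
$$\omega^\tau(v,j)=\tau(\ell(v),j).$$
If $\tau$ is uniform, then the restriction of $\omega^\tau$ to any one set $Qx$ is uniform.

### Part (A)

Run the process on the orbit of $x$ with a uniform table, and let $q_i(x)$ be the probability that $h_i$ fails the test at $x$. By Lemmas 4 and 3, $t_\infty$ is almost surely finite on $SDx$. So (R1) gives $q_i(x)\to0$ for every $x$.

By induction on $i$, the values of $t_i$ and $h_i$ on $SDx$ depend only on the table over $SDE^ix$. Thus $q_i(x)$ is unchanged if we use instead the table $\omega^\tau$ of an $SDE^i$-labeling, with $\tau$ uniform. With this table, $h_i(v)$ is jointly Borel in $(\tau,v)$. So $q_i$ is Borel, and Fubini's theorem gives
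$$\mathbb E_\tau\,\mu\{x:h_i\text{ fails the test at }x\}=\int q_i\,d\mu.$$
By dominated convergence, the right side is less than $\delta$ for some $i$. For a suitable $\tau$, the map $h_i$ is then as required. ∎

### Part (B)

Choose $R\ge1$ such that $|E^Rx|\le2^{R-1}$ for all $x$, and let $\ell\colon X\to L$ be an $SDE^R$-labeling.

*Choosing the table.* Let $Y_x(\tau)$ be the supremum of the weights, for the table $\omega^\tau$, of all words made of tests at points of $E^Rx$. Every such word is anchored in $SDE^Rx$. By Lemma 3 applied on this set, $Y_x(\tau)$ is finite for almost every $\tau$.

Renaming the points of $SDE^Rx$ by their labels shows that the function $Y_x$ is determined by the map
$$SDE^R\to L,\qquad\gamma\mapsto\ell(\gamma x).$$
There are only finitely many such maps. We can therefore fix $\tau$ and $\kappa\ge0$ with $Y_x(\tau)\le e^{c|D|\kappa}$ for all $x\in X$. Call a letter of a word *failing* or *passing* according to the entries it reads. By the definition of the weights, for every $x$ and every word made of tests at points of $E^Rx$,
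$$\#\{\text{failing letters}\}-\#\{\text{passing letters}\}\le\kappa. \tag{3}$$

*Bounding the number of moves.* Run the process with the table $\omega^\tau$ for $i$ rounds. Let $m(y)\in\{0,\dots,i\}$ be the number of moves made at $y$. Choose $x\in X$ maximizing $m$, and put
$$M_r=\sum_{y\in E^rx}m(y).$$
For $r<R$, form the word of all moves made at points of $E^{r+1}x$. A test that meets a test at a point of $E^rx$ is itself at a point of $E^{r+1}x$. So by (R2), at least $M_r$ of the $M_{r+1}$ letters are failing. Now (3) gives $M_r-(M_{r+1}-M_r)\le\kappa$, that is,
$$M_{r+1}-\kappa\ge2(M_r-\kappa).$$
Iterating from $M_0=m(x)$, and using the maximality of $m(x)$, we get
$$2^R\big(m(x)-\kappa\big)\le M_R\le|E^Rx|\,m(x)\le2^{R-1}m(x).$$
Thus $\max m\le2\kappa$, whatever $i$ is.

Each point lies in finitely many tests, so $t_\infty$ is finite everywhere. By (R1), the Borel map $h$ passes every test. This completes the proofs of Proposition 2 and Theorem 1. ∎

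## References

[AW] M. Abért and B. Weiss, *Bernoulli actions are weakly contained in any free action*, Ergodic Theory Dynam. Systems 33 (2013), 323–333.

[B19] A. Bernshteyn, *Measurable versions of the Lovász Local Lemma and measurable graph colorings*, Adv. Math. 353 (2019), 153–223.

[B20] A. Bernshteyn, *Ergodic theorems for the shift action and pointwise versions of the Abért–Weiss theorem*, Israel J. Math. 235 (2020); arXiv:1808.00596.

[B23] A. Bernshteyn, *Distributed algorithms, the Lovász Local Lemma, and descriptive combinatorics*, Invent. Math. 233 (2023), 495–542.

[BY] A. Bernshteyn and J. Yu, *Borel Local Lemma: arbitrary random variables and limited exponential growth*, arXiv:2412.11571.

[CGMPT] E. Csóka, Ł. Grabowski, A. Máthé, O. Pikhurko and K. Tyros, *Moser–Tardos Algorithm with small number of random bits*, arXiv:2203.05888. This supersedes *Borel version of the Local Lemma*, arXiv:1605.04877.

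[KS] K. Kolipaka and M. Szegedy, *Moser and Tardos meet Lovász*, Proc. 43rd ACM Symposium on Theory of Computing (2011), 235–244.

[KST] A. S. Kechris, S. Solecki and S. Todorcevic, *Borel chromatic numbers*, Adv. Math. 141 (1999), 1–44.

[McD] C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. 141 (1989), 148–188.

[MT] R. A. Moser and G. Tardos, *A constructive proof of the general Lovász Local Lemma*, J. ACM 57 (2010), Article 11.
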